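# Globally hyperbolic slicings: convex hulls, kernels and universal counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a non-compact manifold $M$, Sánchez showed that the metrics $-dt^2+g_t$ on $\mathbb R\times M$ with Cauchy slices form a star-shaped set which is not convex. We determine exactly how convexity fails. (1) In a compact convex family of sliced metrics, the members with Cauchy slices can form any $G_\delta$ set. (2) The globally hyperbolic members can form any larger $F_{\sigma\delta}$ set if $\dim M\ge2$, and any larger $G_\delta$ set if $\dim M=1$. No other pair of sets occurs. (3) The convex hull and the kernel of the set of metrics with Cauchy slices are computed, and its Carathéodory number is infinite. For example, if $\dim M\geq 2$, there are two globally hyperbolic metrics whose convex combination with weight $\lambda$ is globally hyperbolic precisely when $\lambda$ is rational. They can be chosen analytic, periodic in time and with complete slices.

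## 1. Introduction

By the splitting theorem of Bernal and Sánchez [BS], every globally hyperbolic spacetime is conformal to a product $(\mathbb R\times M,-dt^2+g_t)$ with Cauchy slices. Metrics of this form can be averaged, and it is natural to ask what averaging does to their causality. The question arises in the construction of Møller operators, for which Moretti, Murro and Volpe [MMV] studied convex interpolations and introduced paracausal deformations.

The closest result to ours is due to Sánchez [S, Thm. 3.4, Rem. 3.5]. Any two such metrics with Cauchy slices can be joined, within this class, by two segments meeting at a complete static metric. However, if $M$ is non-compact, the midpoint of two of them may fail to be globally hyperbolic. This leaves three questions. Which parts of a segment, or of a simplex, can be globally hyperbolic? Which metrics are averages of metrics with Cauchy slices? Which ones can replace the static metric as a common break point? We answer all three, for every $M$.

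In §2 the answers are stated (Theorems 2.1 and 2.3), and the restrictions valid for every continuous family are proved. They are stronger in spacetime dimension two than in higher dimensions.

In §3 we construct the main tool, which we call a *gate*. It is a layer whose metric depends affinely on a parameter. For one prescribed compact set of parameters it can be crossed almost instantly, and for another only after a very long time. Two earlier ideas lie behind it. Sánchez's examples [S, §§6.2–6.3] use a thin channel of wide cones which causal curves must abandon when the cones are slightly narrowed. The locking of light rays to a travelling modulation of the refractive index is known in the optics of luminal gratings [GSHP].

In §4 the convex hull and the kernel are computed. Finally, in §5 gates are assembled into counterexamples which realize every possibility allowed by §2. The coding of Borel sets by sequences used there is classical, see [K, §23].

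## 2. Convex geometry of the space of sliced metrics

### 2.1. Normalized slicings

Let $M$ be a connected smooth $n$-manifold without boundary. We assume it non-compact, since otherwise all slices are Cauchy. Let $\mathcal S$ be the space of smooth families $g=(g_t)_{t\in\mathbb R}$ of Riemannian metrics on $M$, with the topology of uniform convergence on compact subsets of $\mathbb R\times M$. Each $g$ represents the spacetime $(\mathbb R\times M,-dt^2+g_t)$. Put
$$\mathcal C=\{g\in\mathcal S:\ t\text{ is Cauchy temporal}\}\ \subset\ \mathcal G=\{g\in\mathcal S:\ \text{the spacetime is globally hyperbolic}\}.$$
Sums, multiples and inequalities refer to the spatial parts $g_t$. Convex combinations in $\mathcal S$ thus agree with those of the Lorentzian metrics. Increasing $g$ narrows the cones, so it preserves membership in $\mathcal C$ and in $\mathcal G$.

Let $b$ be a time-dependent positive semidefinite tensor on $M$. A locally Lipschitz curve $c(t)$ in $M$ is *$b$-causal* if $b_t(\dot c,\dot c)\le1$ almost everywhere. It is *$b$-timelike* if it is piecewise smooth and the inequality is everywhere strict. For $b\in\mathcal S$ these are the usual notions for $t\mapsto(t,c(t))$. Any such curve can be prolonged by *waiting* at an endpoint.

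### 2.2. The extent of non-convexity

Throughout, $\Lambda$ is a non-empty compact convex metrizable subset of a Hausdorff locally convex space, such as a segment, a simplex or the Hilbert cube. Recall that an $F_{\sigma\delta}$ set is a countable intersection of countable unions of closed sets.

**Theorem 2.1.** *For $A,B\subset\Lambda$, the following are equivalent.*

1. *There is a continuous map $\Lambda\ni\lambda\mapsto g^\lambda\in\mathcal S$ with $A=\{\lambda:g^\lambda\in\mathcal C\}$ and $B=\{\lambda:g^\lambda\in\mathcal G\}$.*
2. *There is a continuous affine map with this property.*
3. *$A\subset B$, the set $A$ is $G_\delta$, and $B$ is $F_{\sigma\delta}$ (if $n\ge2$) or $G_\delta$ (if $n=1$).*

*Given $\varepsilon>0$, the map in (2) can be chosen so that every $g^\lambda$ is $1$-periodic in $t$ and has all its slices complete, and $g^\lambda\le(1+\varepsilon)g^{\lambda'}$ for all $\lambda,\lambda'$. If $M$ is analytic and $\Lambda$ is a finite-dimensional simplex, all the $g^\lambda$ can also be chosen analytic.*

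So, as regards these two properties, affine families are as general as continuous ones.

**Corollary 2.2.**

1. *For every $d\geq1$ there is a $d$-simplex in $\mathcal S$ whose boundary lies in $\mathcal C$ and whose interior contains no globally hyperbolic metric.*
2. *There are $g,g'\in\mathcal C$ such that $\lambda g+(1-\lambda)g'\in\mathcal G$ exactly for the rational $\lambda\in[0,1]$ if and only if $n\ge2$.*
3. *In the topology of $C^\infty$ convergence on compact sets, $\mathcal C$ is always completely metrizable, while $\mathcal G$ is so if and only if $n=1$.*

*Proof.* For (1), take $A=B=\partial\Lambda$. For (2), take $A=\{0,1\}$ and $B=\mathbb Q\cap[0,1]$, which is $F_\sigma$ but not $G_\delta$. For (3), $\mathcal S$ is completely metrizable in this topology, so a subspace is completely metrizable exactly when it is $G_\delta$. Now use (2) and Proposition 2.5 below. ∎

The *kernel* of $\mathcal C$ is the set of those $g$ such that the segment from $g$ to every element of $\mathcal C$ lies in $\mathcal C$.

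**Theorem 2.3.** *Let $g\in\mathcal S$.*

1. *$g$ is a convex combination of at most $k$ elements of $\mathcal C$ if and only if $kg\in\mathcal C$. For each $k\geq 1$, some metric in the convex hull of $\mathcal C$ requires exactly $k+1$ elements.*
2. *Let $0<\theta<1$. Then $(1-\theta)g+\theta g'\in\mathcal C$ for all $g'\in\mathcal C$ if and only if $(1-\theta)g\in\mathcal C$.*

*In particular,*
$$\operatorname{conv}\mathcal C=\{g:\ \alpha g\in\mathcal C\text{ for some }\alpha>0\},\qquad \ker\mathcal C=\{g:\ \alpha g\in\mathcal C\text{ for all }\alpha>0\}.$$

Thus the common break points are exactly the metrics for which no curve of bounded speed reaches infinity in finite time.

### 2.3. Two criteria

Fix any smooth proper function $\rho:M\to\mathbb R$ which is bounded below, and put $M_m=\{\rho\le m\}$. Below, $m$ and $k$ are positive integers.

**Lemma 2.4.** *Let $g\in\mathcal S$.*

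**(C)** *$g\in\mathcal C$ if and only if for each $m$ there is $k$ such that no causal curve $[-m,m]\to M$ meets both $M_m$ and $\{\rho\ge k\}$.*

**(G)** *$g\in\mathcal G$ if and only if for each $m$ there is $k$ such that no causal curve $[-m,m]\to M$ with endpoints in $M_m$ meets $\{\rho\ge k\}$. Here "causal" can be replaced by "timelike".*

*Proof.* Let $Q=[-m,m]\times M_m$. In a globally hyperbolic spacetime $J^+(Q)\cap J^-(Q)$ is compact, and so is $J^\pm(Q)\cap J^\mp(S)$ for a Cauchy hypersurface $S$ [BGP, §A.5]. This gives both necessary conditions.

If $g\notin\mathcal C$, then $t$ is bounded at one end of some inextendible timelike curve. Its projection $c$ has bounded speed on compact sets and has no limit at that end. Hence $\rho\circ c\to\infty$ there, and the condition in (C) fails.

Finally, each diamond $J^+(p)\cap J^-(q)$ lies in some $I^+(p')\cap I^-(q')$ with $p'\in\{-m\}\times M_m$ and $q'\in\{m\}\times M_m$. So the timelike version of (G) makes all diamonds relatively compact. The spacetime is strongly causal because $t$ is temporal, and these two properties imply global hyperbolicity [BEE, Lemma 4.29]. ∎

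### 2.4. Restrictions on continuous families

**Proposition 2.5.** *In $\mathcal S$, the set $\mathcal C$ is $G_\delta$ and the set $\mathcal G$ is $F_{\sigma\delta}$. If $n=1$, then $\mathcal G$ is $G_\delta$.*

*Proof.* For $k>m$, let $E_{m,k}$ be the set of those $g$ admitting a causal curve $[-m,m]\to M_k$ which meets both $M_m$ and $\{\rho=k\}$. This set is closed. Indeed, let $g^i\to g$ with corresponding curves $c_i$. For each $\theta<1$ the $c_i$ are eventually $\theta g$-causal. By the Arzelà–Ascoli theorem and lower semicontinuity of length, a subsequence converges uniformly to a curve which is $\theta g$-causal for all $\theta<1$, hence $g$-causal. Taking subarcs and waiting, (C) gives $\mathcal S\setminus\mathcal C=\bigcup_m\bigcap_{k>m}E_{m,k}$, an $F_\sigma$ set.

Let $O_{m,k}$ be the set of those $g$ admitting a timelike curve $[-m,m]\to M$ with endpoints in $M_m$ which meets $\{\rho\ge k\}$. It is open, and (G) gives $\mathcal S\setminus\mathcal G=\bigcup_m\bigcap_kO_{m,k}$. So $\mathcal G$ is $F_{\sigma\delta}$.

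If $n=1$, take $M=\mathbb R$ and choose $\rho$ with $M_k=[-k,k]$. If $c$ is causal, so is its truncation $\max(-k,\min(c,k))$. Hence in (G) we may restrict to curves contained in $M_k$, with $k>m$. The existence of such a causal curve, with endpoints in $M_m$ and meeting $\{\rho=k\}$, is a closed condition as above. So $\mathcal S\setminus\mathcal G$ is $F_\sigma$. ∎

This proves (1)⇒(3) in Theorem 2.1, and (2)⇒(1) is trivial. The remaining assertions are proved in §5.

## 3. Gates

### 3.1. Travelling channels

**Definition 3.1.** A *gate* is a smooth function $a(t,x)\ge0$ on $\mathbb R^2$, $1$-periodic in $t$, which vanishes for $x$ outside a compact subset of $(0,1)$. We identify it with the tensor $a\,dx^2$. A *crossing* in direction $+$ is a curve $x(t)\in[0,1]$ from $0$ to $1$; in direction $-$ it goes from $1$ to $0$. For a sign $e$, the gate is:

- *$e$-closed for time $L$* if every $a$-causal crossing in direction $e$ lasts at least $L$;
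- *$e$-open in time $\delta$ with margin $\mu>0$* if at every instant there starts a piecewise linear $(a+\mu)$-causal crossing in direction $e$ which lasts at most $\delta$.

The margin will allow us to add a small Riemannian metric later.

**Lemma 3.2.** *Let $q_1,\dots,q_N:\Lambda\to[\frac12,2]$ be continuous affine functions and $e_1,\dots,e_N$ signs. Let $0<\eta<1$ and $\delta,L>0$. There are $s\in(0,1]$ and a continuous affine family of gates $a^\lambda$ with the following properties.*

1. *For each $i$ and each starting instant, one can wait and then cross in direction $e_i$ at constant speed $1/s$, in total time at most $\delta$, with $a^\lambda\le s^2q_i(\lambda)$ along the way. In particular, if $q_i(\lambda)\le1-\eta$, then $a^\lambda$ is $e_i$-open in time $\delta$ with margin $\eta s^2$.*
2. *If $q_i(\lambda)\ge1+\eta$ for all $i$ with $e_i=e$, then $a^\lambda$ is $e$-closed for time $L$.*
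3. *For each $t$, $a^\lambda(t,\cdot)\ge1$ on a subset of $[0,1]$ of measure at least $3/4$.*
4. *If $q_i(\lambda)\le(1+\varepsilon)q_i(\lambda')$ for all $i$, where $\varepsilon>0$, then $a^\lambda\le(1+\varepsilon)a^{\lambda'}$.*

*Proof.* Choose $s$ so that $Ns\le\delta/2$ and $1/(Ns)$ is an integer. Divide time into slots $[ls,(l+1)s]$, $l\in\mathbb Z$, and assign to slot $l$ the index $i\equiv l \pmod N$. In this slot put
$$u=t-ls-sx\quad\text{if }e_i=+,\qquad u=t-ls-s(1-x)\quad\text{if }e_i=-.$$
Take smooth functions $\chi,\beta:\mathbb R\to[0,1]$ such that $\chi$ is supported in $[\frac1{20},\frac{19}{20}]$ and equals $1$ on $[\frac1{10},\frac9{10}]$, while $\beta$ is supported in $[-1,1]$ and $\beta(0)=1$. For constants $0<w\le s/40$ and $H\ge2$, to be fixed below, define
$$a^\lambda(t,x)=\chi(x)\Big[\big(1-\beta(u/w)\big)H^2+\beta(u/w)\,s^2q_i(\lambda)\Big].$$
Within time $s/40$ of either end of a slot, $|u|\ge w$ on the support of $\chi$, so $a^\lambda=\chi H^2$ there. Hence $a^\lambda$ is smooth, and it has period $Ns$, which divides $1$.

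For (1), wait for the next slot of index $i$ and follow the line $u=0$. For (3), the inequality can fail only where $\chi\ne1$ or $|u|<w$, and these sets have measure at most $\frac15$ and $\frac1{20}$. Property (4) is clear.

For (2), put $\gamma=\sqrt{1+\eta}-1\in(0,1)$. In a fixed slot, and for $\frac1{10}\le x\le\frac9{10}$, we have $\sqrt{a^\lambda}=F(u)$ for a function $F$ of $u$ alone. A causal curve in this region satisfies $F\,e\dot x\le1$ and $\dot u=1-e_is\dot x$. Therefore
$$\big(F(u)-ee_is\big)\,e\dot x\le\dot u .$$
The factor $F-ee_is$ is at least $\gamma s$. This follows from $F\ge s\sqrt{1+\eta}$ if $e_i=e$, and is obvious if $e_i=-e$. For $|u|\ge w$ the factor is at least $H-1$. Since $|u|\le s$, the increase of $ex$ between any two instants of the slot is at most
$$\int_{-s}^{s}\frac{du}{F(u)-ee_is}\ \le\ \nu:=\frac{2w}{\gamma s}+\frac{2s}{H-1}.$$
A crossing in direction $e$ contains an arc in $[\frac1{10},\frac9{10}]$ along which $ex$ increases by $\frac45$. If it lasts less than $L$, it meets at most $L/s+2$ slots. Choosing $w$ small and $H$ large, so that $(L/s+2)\nu<\frac45$, excludes this. ∎

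### 3.2. Prescribing where a gate opens

**Proposition 3.3.** *For $e=\pm$, let $P^e,Z^e\subset\Lambda$ be compact, possibly empty, with $P^e\cap Z^e=\emptyset$. Let $\delta,L,\varepsilon>0$. There are $\mu\in(0,1]$ and a continuous affine family of gates $a^\lambda$ such that:*

- *for $\lambda\in P^e$, $a^\lambda$ is $e$-open in time $\delta$ with margin $\mu$;*
- *for $\lambda\in Z^e$, $a^\lambda$ is $e$-closed for time $L$;*
- *property (3) of Lemma 3.2 holds, and $a^\lambda\le(1+\varepsilon)a^{\lambda'}$ for all $\lambda,\lambda'$.*

*Proof.* Take $\varepsilon'\in(0,\frac12]$ with $(1+\varepsilon')/(1-\varepsilon')\le1+\varepsilon$. Fix $e$ and $z\in Z^e$. By the Hahn–Banach theorem, for each $p\in P^e$ there is a continuous affine $q:\Lambda\to[1-\varepsilon',1+\varepsilon']$ with $q(p)<1<q(z)$. By compactness of $P^e$, we find finitely many such functions, a number $\eta\in(0,\varepsilon']$ and a neighbourhood $W$ of $z$ with two properties. At each point of $P^e$ one of the functions is at most $1-\eta$, and on $W$ all of them are at least $1+\eta$.

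Give these functions the sign $e$, and add the constant function $1-\varepsilon'$ with sign $-e$. From these data Lemma 3.2 produces gates which are $e$-open on $P^e$, $(-e)$-open on all of $\Lambda$, and $e$-closed on $W$.

Cover $Z^+$ and $Z^-$ by finitely many such neighbourhoods. If both sets are empty, use instead a single gate given by the constant $1-\varepsilon'$ with both signs. Let $k$ be the number of gates obtained. Construct each of them, $a_l^\lambda$, with opening time $\delta/k$ and closing time $L$, and place them in series:
$$a^\lambda(t,x)=\sum_{l=1}^k k^2\,a_l^\lambda(t,kx-l+1).$$
For $\lambda\in P^e$ all $k$ gates are $e$-open, and for $\lambda\in Z^e$ at least one is $e$-closed. The smallest of the margins serves as $\mu$. The last two properties are inherited from the $a_l^\lambda$. ∎

## 4. The convex hull and the kernel

Here we prove Theorem 2.3.

### 4.1. Combinations of $k$ metrics

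Suppose $g=\sum_{i=1}^k\lambda_ig^i$ is a convex combination with $g^i\in\mathcal C$. Some $\lambda_i$ is at least $1/k$, so $kg\ge g^i$ and $kg\in\mathcal C$.

Conversely, let $f=kg\in\mathcal C$. By (C) and the closedness of the sets $E_{m,m'}$, for every $m$ there are $m'>m$ and $\theta\in(0,1)$ with $\theta f\notin E_{m,m'}$. Choose in this way integers $m_1<m_1'<m_2<m_2'<\cdots$ and numbers $\theta_j\in(0,1)$.

The shells $S_j=\{m_j\le\rho\le m_j'\}$ are disjoint and locally finite. So there are smooth positive functions $\varphi_1,\dots,\varphi_k$ on $M$, with sum $1$, such that $\varphi_i\ge\theta_j$ on $S_j$ whenever $j\equiv i\pmod k$. For such $j$, no $\varphi_if$-causal curve traverses $S_j$ during $[-m_j,m_j]$, since its arc inside $S_j$ would be $\theta_jf$-causal. By (C), each $\varphi_if$ lies in $\mathcal C$, and $g=\frac1k\sum_i\varphi_if$.

For the last assertion of (1), apply Theorem 2.1, whose proof does not use this section, with $\Lambda=[0,1]$, $A=B=\{1\}$ and $\varepsilon=1/k$. Then $g^0\notin\mathcal C$, while $(1+\frac1k)g^0\ge g^1\in\mathcal C$. So $g=g^0/k$ satisfies $kg\notin\mathcal C$ and $(k+1)g\in\mathcal C$. ∎

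### 4.2. Common break points

Put $f=(1-\theta)g$. If $f\in\mathcal C$, then $f+\theta g'\in\mathcal C$ for every $g'$. Assume $f\notin\mathcal C$. We construct $g'\in\mathcal C$ with $f+\theta g'\notin\mathcal C$.

After translating and possibly reversing time, there is a smooth $f$-timelike curve $c:[0,T)\to M$, with $T<\infty$ and $\rho(c(t))\to\infty$ as $t\to T$. For each positive integer $j>\rho(c(0))$, make the following choices, in this order.

*(a) A level.* Take a regular value $r_j\in(j,j+\frac12)$ of $\rho\circ c$. It is attained at finitely many instants $t_*$. Choose disjoint intervals $I=[t_*-\ell,t_*+\ell]\subset(0,T)$ on which $\rho\circ c$ has non-vanishing derivative and takes values in $(j,j+\frac12)$. By compactness, there are $\kappa,\delta>0$ with $\delta+\delta/\kappa\le\ell/2$ and
$$(1+\kappa)^2f_t(\dot c(\tau),\dot c(\tau))<1\qquad\text{for }\tau\in I,\ |t-\tau|\le\delta. \tag{4.1}$$

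*(b) A gate.* Apply Lemma 3.2 with both signs and a constant $q\in(1,2)$ satisfying $\theta q<1$. We get a gate $a_j$ which is closed in both directions for time $j$. By (1) of that lemma, $\theta a_j$ is open in both directions in time $\delta$, with margin $\mu=(1-\theta q)s^2$.

*(c) A thickness.* Put $x_j=(\rho-r_j)/\varepsilon_j$, with $0<\varepsilon_j<\frac12$. If $\varepsilon_j$ is small, $c$ lies in the shell $\{0\le x_j\le1\}$ only during one interval $[t_1,t_2]\subset[t_*-\ell/2,t_*+\ell/2]$ for each $t_*$. On the arc $c([t_1,t_2])$ we have $f_t=O(\varepsilon_j^2)\,dx_j^2$, uniformly for $t\in I$. So we may also require $f_t\le\frac\mu2dx_j^2$ there.

Let $b=\sum_ja_j(t,x_j)\,dx_j^2$, and modify $c$ in each $I$ as follows. Starting at time $t_1$, traverse the arc $c([t_1,t_2])$ according to the crossing given by (b). By (c), this motion is $(f+\theta b)$-timelike. It reaches $c(t_2)$ at some time $t_3\le t_1+\delta$.

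If $t_3\le t_2$, wait until $t_2$. Otherwise follow $c\big(t_2+(1+\kappa)(t-t_3)\big)$ until the original curve is caught up. This takes at most $\delta/\kappa$, so it ends inside $I$. It is timelike by (4.1), because $b$ vanishes along this part.

The resulting curve $\tilde c:[0,T)\to M$ is proper and $(f+\theta b)$-timelike. Hence it remains timelike for $f+\theta(b+h)$, if the Riemannian metric $h$ is small enough on each compact set. For $g'=b+h$ we get $f+\theta g'\notin\mathcal C$. On the other hand, a $g'$-causal curve needs time at least $j$ to cross the $j$-th shell in either direction, so $g'\in\mathcal C$ by (C). ∎

## 5. Counterexamples

We now prove (3)⇒(2) in Theorem 2.1, together with the additional properties.

### Initial framework

A *test* for $G\subset\Lambda$ is a sequence of pairs $(X_j,Y_j)_{j\ge1}$ of compact sets, with $X_j\cap Y_j=\emptyset$, such that
$$\lambda\in G\ \Rightarrow\ \lambda\in X_j\text{ for infinitely many }j,\qquad \lambda\notin G\ \Rightarrow\ \lambda\in Y_j\text{ for all but finitely many }j.$$

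**Lemma 5.1.** *Every $G_\delta$ set $G\subset\Lambda$ admits a test.*

*Proof.* Write $\Lambda\setminus G$ as an increasing union of compact sets $F_k$. Let $d_k$ be the distance to $F_k$ for a metric bounded by $1$, with $d_k\equiv1$ if $F_k=\emptyset$. For $k,l\ge1$ put
$$X_{k,l}=\{2^{-l}\le d_k\le2^{-l+1}\},\qquad Y_{k,l}=\{d_k\le2^{-l-1}\}\cup\{d_k\ge2^{-l+2}\}.$$
If $\lambda\in G$, then for each $k$ it belongs to some $X_{k,l}$. If $\lambda\notin G$, then $d_k(\lambda)=0$ for all large $k$, and then $\lambda\in Y_{k,l}$ for all $l$. For each remaining $k$, it misses at most three of the $Y_{k,l}$. Any enumeration of the pairs is therefore a test. ∎

Fix $A\subset B$ as in (3), a number $\varepsilon\in(0,1]$, and a test $(X_j,Y_j)$ for $A$. In each of the next two subsections we construct a continuous affine family $b^\lambda$ of smooth, positive semidefinite, $1$-periodic tensors, with $b^\lambda\le(1+\varepsilon)b^{\lambda'}$, and a Riemannian metric $h$ on $M$, such that:

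> **(P)** If $g\in\mathcal S$ and $b^\lambda\le g\le b^\lambda+h$, then all slices of $g$ are complete, $g\in\mathcal C$ if and only if $\lambda\in A$, and $g\in\mathcal G$ if and only if $\lambda\in B$.

All gates below come from Proposition 3.3 with this $\varepsilon$, and we omit their superscript $\lambda$.

### 5.1. Any pair of $G_\delta$ sets in dimension $1+1$

Let $M=\mathbb R$, with $\rho(x)=|x|$ for $|x|\ge1$ and $\rho<1$ elsewhere. Let $(X_j',Y_j')$ be a test for $B$. Take gates $a_j$ with
$$\delta=2^{-j},\quad L=j,\quad (P^+,Z^+)=(Y_j,X_j),\quad(P^-,Z^-)=(Y_j',X_j'),$$
and let $\mu_j$ be their margins. Put $b^\lambda=\sum_{j\ge1}a_j(t,\rho-j)\,d\rho^2$, and choose $h$ with $h\le\mu_j\,dx^2$ on $[j,j+1]$. Let $g$ be as in (P). In every slice each gate has length at least $3/4$, so the slices are complete.

If $\lambda\in B$, then for infinitely many $j$ the $j$-th gate is closed inwards for time $j$. So $g\in\mathcal G$ by (G). If $\lambda\in A\subset B$, the same also holds outwards, and $g\in\mathcal C$ by (C).

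If $\lambda\notin A$, all gates from some $j_0$ on are open outwards. A causal curve then goes from $x=j_0$ to infinity in time at most $\sum2^{-j}=1$, so $g\notin\mathcal C$. If $\lambda\notin B$, then also $\lambda\notin A$, and all gates from some $j_0$ on are open in both directions. Causal curves can go from $x=j_0$ arbitrarily far and return within time $2$, so $g\notin\mathcal G$. This proves (P).

### 5.2. Any $F_{\sigma\delta}$ set in higher dimensions

Let $n\ge2$. We build a ladder with an outgoing rail, an incoming rail and infinitely many rungs. The rails will decide whether the slices are Cauchy. The rungs will decide whether a curve can go arbitrarily far and come back in bounded time.

*The strip.* Take a ray of a complete Riemannian metric on $M$, issuing from a point $o$, and a unit normal field along it. A thin tubular neighbourhood gives a proper embedding $\iota:[1,\infty)\times[-1,3]\to M$, with $\iota(r,y)$ within distance $1$ of the point of the ray at distance $r$ from $o$. The coordinates $r,y$ extend to smooth functions $\rho,\sigma$ on $M$. Using a partition of unity, we may keep $\rho-d(o,\cdot)$ bounded, so that $\rho$ is proper and bounded below. The *rails* are the lines $y=-1$ and $y=3$ of the strip. The $j$-th *rung* is the segment $r=3j$.

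*The rails.* Take gates $a_j^+$ with
$$\delta=2^{-j},\quad L=j,\quad(P^+,Z^+)=(Y_j,X_j),\quad(P^-,Z^-)=(\emptyset,\Lambda),$$
and put $a_j^-(t,x)=a_j^+(t,1-x)$. Thus $a_j^+$ is always closed inwards and $a_j^-$ is always closed outwards. In the other direction, both are open on $Y_j$ and closed on $X_j$.

*The rungs.* Write $\Lambda\setminus B=\bigcup_{p\ge1}G_p$ with each $G_p$ a $G_\delta$ set, and take a test for each $G_p$. Enumerate all their pairs in one sequence $(U_j,V_j)_{j\geq1}$, and let $p_j$ be the index of the test from which the $j$-th pair comes. Take gates $\hat a_j$ with
$$\delta=1,\quad L=j,\quad(P^+,Z^+)=(U_j,V_j),\quad(P^-,Z^-)=(\emptyset,V_j).$$
Fix a smooth $\omega\ge0$, supported in $(1,2)$ and with integral $1$, and put
$$v_j(t,y)=\hat a_j(t,y)+p_j^2\,\omega(y)^2 .$$
Let $\mu_j\le1$ be a common margin for $a_j^\pm$ and $\hat a_j$. Then:

- **(R1)** A $v_j$-causal curve traversing $[0,2]$ in either direction takes time at least $p_j$. It takes time at least $j$ if $\lambda\in V_j$.
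- **(R2)** If $\lambda\in U_j$, then at every instant there starts a $(v_j+\mu_j)$-causal curve which goes from $-1$ to $3$ in time at most $p_j+4$.

For (R2), use the open gate on $[0,1]$ and the speed $1/(1+p_j\omega)$ elsewhere.

*The metric.* Choose smooth functions $\varphi,\psi,\xi:\mathbb R\to[0,1]$ as follows: $\varphi=1$ on $(-\infty,2]$ and $\varphi(3)=0$; $\psi=1$ on $[0,\infty)$ and $\psi(-1)=0$; $\xi=1$ on $[-2,2]$ and $\xi$ is supported in $(-3,3)$. Define the locally finite sum
$$b^\lambda=\sum_{j\ge1}\Big[\varphi(\sigma)\,a_j^+(t,\rho-j)+\psi(\sigma)\,a_j^-(t,\rho-j)\Big]d\rho^2+\sum_{j\ge1}\xi(\rho-3j)\,v_j(t,\sigma)\,d\sigma^2 .$$
Over $j\le r\le j+1$, it restricts to $a_j^+dr^2$ on the rail $y=-1$ and to $a_j^-dr^2$ on the rail $y=3$. On the $j$-th rung it restricts to $v_j\,dy^2$. These arcs form a locally finite family of compact sets. So we can choose $h$ bounded on them by $\mu_j\,dr^2$ and $\mu_j\,dy^2$, respectively.

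Let $g$ be as in (P). Since $\max(\varphi,\psi)=1$, the coefficient of $d\rho^2$ in $b^\lambda$ is at least $\min(a_j^+,a_j^-)$ on $\{j\le\rho\le j+1\}$. At each time this minimum is at least $1$ on a set of values of $\rho$ of measure at least $1/2$. Hence every divergent curve in a slice has infinite length, and the slices are complete.

**Lemma 5.2.** *Let $\lambda\in B$ and $T>0$. There is an integer $R>T$ such that every $g$-causal curve in $\{\rho\ge R\}$ of duration at most $T$ lies entirely in $\{\sigma<2\}$ or entirely in $\{\sigma>0\}$.*

*Proof.* The parameter $\lambda$ lies in no $G_p$. Applying the tests with $p\le T$, we find $j_1>T$ such that every $j\ge j_1$ satisfies $p_j>T$ or $\lambda\in V_j$. By (R1), for such $j$ no $v_j$-causal curve traverses $[0,2]$ in time at most $T$. Put $R=3j_1+1$.

If the assertion fails, some causal arc in $\{\rho\ge R,\ 0\le\sigma\le2\}$ joins $\{\sigma=0\}$ and $\{\sigma=2\}$, in one order or the other, in time at most $T$. Along it $\varphi=\psi=1$. So its $\rho$-coordinate cannot traverse an interval $[i,i+1]$ with $i\geq R$ an integer: outwards this is prevented by $a_i^-$, and inwards by $a_i^+$.

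Hence $\rho$ stays in $(k-1,k+1)$ for some integer $k\ge R$. Choose $j$ with $|k-3j|\le1$. Then $j\ge j_1$ and $\xi(\rho-3j)=1$ along the arc. Its $\sigma$-coordinate is therefore $v_j$-causal and traverses $[0,2]$, a contradiction. ∎

We can now check (P).

*If $\lambda\in B$, then $g\in\mathcal G$.* Given $m$, take $R$ from Lemma 5.2 with $T=2m$. Suppose a causal curve on $[-m,m]$ has endpoints in $M_m$ and reaches $\{\rho\ge R+1\}$. It contains an arc in $\{\rho\ge R\}$ which traverses $R\le\rho\le R+1$ outwards and then inwards. If the arc lies in $\{\sigma<2\}$, the inward passage contradicts the closedness of $a_R^+$. If it lies in $\{\sigma>0\}$, the outward passage contradicts that of $a_R^-$. So (G) holds.

*If $\lambda\in A$, then $g\in\mathcal C$.* As $A\subset B$, we may take $R$ as before. Choose $j\ge R$ with $\lambda\in X_j$, so that $a_j^+$ and $a_j^-$ are closed in both directions for time $j>2m$. By Lemma 5.2, a causal arc traversing $j\le\rho\le j+1$ in time at most $2m$ would give a causal crossing of one of these two gates. So (C) holds.

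*If $\lambda\notin A$, then $g\notin\mathcal C$.* There is $j_0$ with $\lambda\in Y_j$ for all $j\ge j_0$. Along the rail $y=-1$, a causal curve goes from $\iota(j_0,-1)$ to infinity in time at most $1$.

*If $\lambda\notin B$, then $g\notin\mathcal G$.* Since $\lambda\notin A$, we have $j_0$ as above. Moreover $\lambda\in G_p$ for some $p$, so infinitely many $j\geq j_0$ satisfy $p_j=p$ and $\lambda\in U_j$. For each of them, start from $\iota(j_0,-1)$ at time $0$ and follow the outgoing rail to the $j$-th rung. Cross it by (R2), and return along the other rail to $\iota(j_0,3)$. These causal curves have the same endpoints in $M$, last at most $p+6$, and reach $\rho=3j$. So (G) fails.

This proves (P).

### 5.3. End of the proof of Theorem 2.1

The family $g^\lambda=b^\lambda+h/2$ is continuous, affine and $1$-periodic, and satisfies $g^\lambda\le(1+\varepsilon)g^{\lambda'}$. By (P) it has complete slices and realizes the pair $(A,B)$.

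Now let $M$ be analytic and $\Lambda$ a simplex. As in [S, Rem. 6.1], we use the fact that continuous functions on an analytic manifold can be approximated by analytic ones in the fine $C^0$ topology (Whitney, Grauert [Gr]). It applies to our tensors: embed $M$ analytically in a Euclidean space [Gr] and write them as matrix-valued functions on $(\mathbb R/\mathbb Z)\times M$. So, for each vertex $\lambda$, there is an analytic $1$-periodic $g^\lambda$ with
$$b^\lambda+\tfrac12h\ \le\ g^\lambda\ \le\ b^\lambda+\tfrac{1+\varepsilon}2h .$$
Extend affinely to $\Lambda$. These inequalities then hold for all $\lambda$, so (P) applies and $g^\lambda\le(1+\varepsilon)g^{\lambda'}$. ∎

**Remark 5.3.** The proof of (P) uses the bounds on $g$ only where $\rho$ is large. Given $g^*\in\mathcal S$ and a compact $K\subset M$, a cutoff therefore gives an affine family which realizes $(A,B)$ and equals $g^*$ on $\mathbb R\times K$. So every admissible pair occurs inside every non-empty open subset of $\mathcal S$. In particular, neither $\mathcal C$ nor $\mathcal G$ is locally convex at any of its points.

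## References

[BGP] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.

[BEE] J. K. Beem, P. E. Ehrlich, K. L. Easley, *Global Lorentzian Geometry*, 2nd ed., Marcel Dekker, 1996.

[BS] A. N. Bernal, M. Sánchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, *Comm. Math. Phys.* 257 (2005), 43–50.

[GSHP] E. Galiffi, M. G. Silveirinha, P. A. Huidobro, J. B. Pendry, Photon localisation and Bloch symmetry breaking in luminal gratings, arXiv:2103.16916.

[Gr] H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, *Ann. of Math.* 68 (1958), 460–472.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[MMV] V. Moretti, S. Murro, D. Volpe, Paracausal deformations of Lorentzian metrics and Møller isomorphisms in algebraic quantum field theory, arXiv:2109.06685.

[S] M. Sánchez, Globally hyperbolic spacetimes: slicings, boundaries and counterexamples, *Gen. Relativ. Gravit.* 54 (2022), 124; arXiv:2110.13672.
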